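# Stabilizers of filters and the classification of logics preserving degrees of truth

Claude

*Autonomous unpublished manuscript*

**Abstract**

Each variety $\mathsf K$ of commutative, integral residuated lattices determines a logic that preserves degrees of truth. Bou, Esteva, Font, Gil, Godo, Torrens and Verdú located these logics in the Leibniz and Frege hierarchies. In particular, they characterized the protoalgebraic ones by equations, showed that these are finitely equivalential, and proved that the algebraizable ones correspond to the varieties of generalized Heyting algebras. We give a short, elementary proof of this classification. It rests on one lemma: on any algebra, the Leibniz congruence of a filter $F$ identifies $a$ and $b$ exactly when fusion with $a\leftrightarrow b$ maps $F$ into itself.

## 1 Introduction and outline

Two logics come with a variety $\mathsf K$ of residuated lattices, always taken here to be commutative and integral. The inferences of $\vdash_{\mathsf K}$ preserve the value $1$, and those of $\models^{\leqslant}_{\mathsf K}$ preserve every lower bound of truth values. The main result of Bou et al. [4] is the classification of the second logic. It is protoalgebraic if and only if $\mathsf K$ satisfies

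$$x\wedge\big((x\to y)^n\star(y\to x)^n\big)\preccurlyeq y \tag{Prot$_n$}$$

for some $n<\omega$, and then it is finitely equivalential. It is algebraizable if and only if it equals $\vdash_{\mathsf K}$, if and only if $\star$ and $\wedge$ agree in $\mathsf K$. It is always fully selfextensional, and it is (fully) Fregean just when it is algebraizable.

The treatment of the Leibniz hierarchy in [4] turns on $F^+$, the least filter with the same Leibniz congruence as a given filter $F$; this notion comes from [9]. The filter $F^+$ is reached indirectly. The algebras of the reduced models are determined through the theory of semilattice based logics [11], and $F^+$ is then supplied by the isomorphism theorem for the algebraizable logic $\vdash_{\mathsf K}$ [4, 3.1, 3.4, 3.5]. Computing it in the protoalgebraic case takes a maximality theorem, a comparison of several families of equations, and the local deduction theorem [4, 4.4–4.6, 4.8]. The authors point out, at the end of their Section 3, that they lack a workable description of the Leibniz congruence in general.

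We start from such a description. We *define* $F^+$ as the stabilizer $\{c: F\star c\subseteq F\}$, and check directly that it determines the Leibniz congruence. Monotonicity of the Leibniz operator then yields the inequality $x\wedge y^n\preccurlyeq x\star y$, and this inequality says that $c\in F^+$ whenever $c^n\in F$. Injectivity says that $F^+=F$, that is, that filters are closed under fusion. None of the tools in the previous paragraph is needed, not even the algebraizability of $\vdash_{\mathsf K}$. From the general theory we take only the standard descriptions of the classes in the two hierarchies.

The stabilizer itself is not new. For an order filter of an MV-algebra it is the *kernel* studied by Bailey [2], who refers to [5] for its dual form. He shows in [2, Section 2] that it is the largest implicative filter whose congruence saturates the given filter, which is our Lemma 3.2 for MV-algebras. Our contribution is to establish this for all models of $\models^{\leqslant}_{\mathsf K}$, on arbitrary algebras, and to derive the classification from it. The choice of two theories in Theorem 4.3 is adapted from [4, 4.6], and the short replacement arguments that close Proposition 4.1 and Theorem 4.4 follow [4, 4.3, 4.12]. Later work has gone towards greater generality. Font [7] extends the existence of $F^+$ and the criterion for the two logics to coincide to semilattice based logics whose truth preserving companion is algebraizable, and Albuquerque, Font and Jansana [1] study Leibniz filters for arbitrary logics. We stay with residuated lattices.

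Section 2 fixes the definitions, Section 3 proves the lemma, and Section 4 deduces the classification. The arguments are uniform in $\mathsf K$ and keep the exact exponent $n$ of [4].

## 2 Definitions and basic properties

All algebras have type $\langle\wedge,\vee,\star,\to,1,0\rangle$, and $\boldsymbol{Fm}$ is the algebra of formulas. A ***residuated lattice*** is a lattice with maximum $1$ in which $\star$ is a commutative monoid operation with unit $1$, and $a\star b\leqslant c$ is equivalent to $b\leqslant a\to c$. Nothing is assumed about $0$. Fusion is then monotone, distributes over joins, and satisfies $a\star b\leqslant a\wedge b$. If equality always holds, we have a ***generalized Heyting algebra***. Throughout, $\mathsf K$ is an arbitrary variety of residuated lattices.

We write $\varphi\preccurlyeq\psi$ for $\varphi\wedge\psi\approx\varphi$, and put $x^0:=1$, $x^{k+1}:=x^k\star x$ and $x\leftrightarrow y:=(x\to y)\star(y\to x)$. Empty meets and products are $1$. Thus $(\mathrm{Prot}_n)$ reads $x\wedge(x\leftrightarrow y)^n\preccurlyeq y$. Residuated lattices satisfy the following familiar laws (see [10]), where $\circ$ is any binary connective:

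$$x\leftrightarrow x\approx 1,\qquad x\leftrightarrow y\approx y\leftrightarrow x,\qquad (x\leftrightarrow y)\star(y\leftrightarrow z)\preccurlyeq x\leftrightarrow z, \tag{1}$$

$$(x\leftrightarrow y)\star(z\leftrightarrow w)\preccurlyeq (x\circ z)\leftrightarrow(y\circ w), \tag{2}$$

$$x\leftrightarrow 1\approx x,\qquad x\star(x\leftrightarrow y)\preccurlyeq y,\qquad y\preccurlyeq x\leftrightarrow(x\star y). \tag{3}$$

Laws (1) and (3) follow at once from residuation and $x\star(x\to y)\preccurlyeq y$. In the same way, $(x\circ z)\to(y\circ w)$ lies above $(x\to y)\star(z\to w)$ when $\circ$ is $\wedge$, $\vee$ or $\star$, and above $(y\to x)\star(z\to w)$ when $\circ$ is $\to$. Multiplying by the corresponding bound for the converse implication gives (2).

A value lies above all lower bounds of a finite set exactly when it lies above its meet. So the ***logic preserving degrees of truth*** is given by

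$$\Gamma\models^{\leqslant}_{\mathsf K}\psi\iff \mathsf K\models\varphi_1\wedge\dots\wedge\varphi_k\preccurlyeq\psi\ \text{ for some }k\geqslant0\text{ and }\varphi_1,\dots,\varphi_k\in\Gamma .$$

In the ***logic preserving truth***, $\Gamma\vdash_{\mathsf K}\psi$ means that for some finite $\Gamma_0\subseteq\Gamma$, every valuation in a member of $\mathsf K$ that sends all of $\Gamma_0$ to $1$ also sends $\psi$ to $1$. Clearly $\vdash_{\mathsf K}$ extends $\models^{\leqslant}_{\mathsf K}$.

For a logic $L$, an ***$L$-filter*** on an arbitrary algebra $\boldsymbol A$ is a subset closed under all interpretations of the inferences of $L$. The $L$-filters on $\boldsymbol{Fm}$ are the theories of $L$. The word ***filter*** alone will refer to $\models^{\leqslant}_{\mathsf K}$. Thus $F\subseteq A$ is a filter when, for all $k\geqslant 0$ and $v\in\mathrm{Hom}(\boldsymbol{Fm},\boldsymbol A)$,

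$$\mathsf K\models\varphi_1\wedge\dots\wedge\varphi_k\preccurlyeq\psi\ \text{ and }\ v(\varphi_1),\dots,v(\varphi_k)\in F\quad\text{imply}\quad v(\psi)\in F. \tag{4}$$

Every filter contains $1$. Every $\vdash_{\mathsf K}$-filter is a filter closed under $\star$. If $\boldsymbol A\in\mathsf K$, each set ${\uparrow}a=\{b:a\leqslant b\}$ is a filter.

A congruence is ***compatible*** with $F$ when $F$ is a union of its classes. The largest such congruence is the ***Leibniz congruence*** $\boldsymbol\Omega F$. We use the classes of the Leibniz hierarchy in the following standard forms [3, 6, 8].

- $L$ is ***protoalgebraic*** when $\boldsymbol\Omega$ is monotone on the $L$-filters of each algebra.
- $\Delta(x,y)$ is a set of ***equivalence formulas*** when $\boldsymbol\Omega F=\{\langle a,b\rangle:\Delta(a,b)\subseteq F\}$ for each $L$-filter $F$ on each algebra. $L$ is ***(finitely) equivalential*** when it has a (finite) set of this kind. Such a logic is plainly protoalgebraic.
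- A finitary $L$ is ***algebraizable*** when it has a finite set $\Delta$ of equivalence formulas and there are finitely many equations $\alpha_i(x)\approx\beta_i(x)$ such that $x$ is interderivable with $\bigcup_i\Delta(\alpha_i,\beta_i)$ [3, Theorem 4.7]. Then $\boldsymbol\Omega$ is injective on $L$-filters, because $a\in F$ if and only if $\langle\alpha_i(a),\beta_i(a)\rangle\in\boldsymbol\Omega F$ for all $i$.

## 3 Filters and stabilizers

In this section $F$ is a filter on an algebra $\boldsymbol A$, which need not belong to $\mathsf K$.

**Definition 3.1.** *The **stabilizer** of $F$ is the set*
$$F^+=\{c\in A: f\star c\in F\text{ for all }f\in F\}.$$

Taking $f=1$ and using (4), we see that $F^+\subseteq F$. Hence $F^+=F$ if and only if $F$ is closed under $\star$.

**Lemma 3.2.** $\boldsymbol\Omega F=\{\langle a,b\rangle: a\leftrightarrow b\in F^+\}$.

*Proof.* The stabilizer satisfies (4) with fusion in place of meet:

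$$\mathsf K\models\varphi_1\star\dots\star\varphi_k\preccurlyeq\psi\ \text{ and }\ v(\varphi_1),\dots,v(\varphi_k)\in F^+\quad\text{imply}\quad v(\psi)\in F^+. \tag{5}$$

Indeed, $\mathsf K\models(\cdots(z\star\varphi_1)\star\cdots)\star\varphi_k\preccurlyeq z\star\psi$, where $z$ is a new variable. When $z$ takes a value $f\in F$, the left side takes a value in $F$, so $f\star v(\psi)\in F$ by (4).

By (1), (2) and (5), the relation in the statement is a congruence. It is compatible with $F$: if $a\in F$ and $a\leftrightarrow b\in F^+$, then $a\star(a\leftrightarrow b)\in F$, so $b\in F$ by (3).

Finally, let $\theta$ be any congruence compatible with $F$, and let $\langle a,b\rangle\in\theta$. For $f\in F$, the element $f\star(a\leftrightarrow b)$ is $\theta$-related to $f\star(a\leftrightarrow a)$, which is in $F$ by (1) and (4). Hence $a\leftrightarrow b\in F^+$. ∎

The last part of the next result shows that our notation agrees with that of [4].

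**Corollary 3.3.**

1. *$F^+$ is the class of $1$ modulo $\boldsymbol\Omega F$.*
2. *$F^+$ is a $\vdash_{\mathsf K}$-filter.*
3. *$F^+$ is the least filter whose Leibniz congruence is $\boldsymbol\Omega F$.*

*Proof.* 1. By (3) and (5), $c\leftrightarrow1\in F^+$ if and only if $c\in F^+$.

2. If $\mathsf K\models\alpha\approx\beta$, then all values of $\alpha\leftrightarrow\beta$ lie in $F^+$, by (5) with $k=0$. So $\boldsymbol A/\boldsymbol\Omega F\in\mathsf K$, and by part 1, $F^+$ is the inverse image of the $\vdash_{\mathsf K}$-filter $\{1\}$ of this quotient.

3. By part 2, $F^+$ is a filter closed under $\star$. Thus $F^{++}=F^+$, and the lemma gives $\boldsymbol\Omega F^+=\boldsymbol\Omega F$. If $G$ is a filter with $\boldsymbol\Omega G=\boldsymbol\Omega F$, then $F^+=G^+\subseteq G$ by part 1. ∎

## 4 Classification in the Frege and Leibniz hierarchies

We treat the Frege hierarchy first; the later results do not depend on it. For an $L$-filter $G$, write $a\equiv_G b$ when $a$ and $b$ belong to the same $L$-filters containing $G$. The logic $L$ is ***fully Fregean*** when $\equiv_G$ is a congruence for every $L$-filter $G$ on every algebra, and ***fully selfextensional*** when this holds for the least $L$-filter on every algebra. Restricting these conditions to $\boldsymbol{Fm}$ defines ***Fregean*** and ***selfextensional*** logics [8, Chapter 7].

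**Proposition 4.1** ([4, 4.2, 4.3]). *The logic $\models^{\leqslant}_{\mathsf K}$ is fully selfextensional. It is Fregean if and only if it is fully Fregean, if and only if $\mathsf K$ consists of generalized Heyting algebras.*

*Proof.* Let $G$ be a filter such that $G\subseteq F^+$ for every filter $F\supseteq G$. We show that $\equiv_G$ is the congruence $\bigcap_{F\supseteq G}\boldsymbol\Omega F$. It contains this congruence by compatibility. Conversely, let $a\equiv_G b$ and $F\supseteq G$. The set $\{c:a\to c\in F^+\}$ satisfies (4), because in $\mathsf K$ implication preserves finite meets in its second argument. It contains $a$, and it contains $F^+\supseteq G$ because $y\preccurlyeq x\to y$ holds. So it contains $b$, that is, $a\to b\in F^+$. By symmetry and closure under $\star$ we get $a\leftrightarrow b\in F^+$, as required.

The least filter satisfies the hypothesis on $G$. If $\star$ and $\wedge$ agree in $\mathsf K$, every filter does, since then $F^+=F$ always.

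Finally, suppose the logic is Fregean, and let $T$ be the theory generated by $\{x,y\}$. From $y\equiv_T1$ we get $x\star y\equiv_T x\star1$. Hence $x\star y\in T$, that is, $\mathsf K\models x\wedge y\preccurlyeq x\star y$. ∎

For the Leibniz hierarchy we begin with a fixed exponent. Condition 2 below is the form of $(\mathrm{Prot}_n)$ suited to stabilizers.

**Theorem 4.2** (cf. [4, 4.10]). *For each $n<\omega$, these conditions are equivalent:*

1. *$\mathsf K$ satisfies $(\mathrm{Prot}_n)$.*
2. *$\mathsf K\models x\wedge y^n\preccurlyeq x\star y$.*
3. *$F^+=\{c:c^n\in F\}$ for every filter $F$ on every algebra.*
4. *$\{(x\leftrightarrow y)^n\}$ is a set of equivalence formulas for $\models^{\leqslant}_{\mathsf K}$.*

*Proof.* $(1\Rightarrow2)$ Substitute $x\star y$ for $y$, and use $y\preccurlyeq x\leftrightarrow(x\star y)$.

$(2\Rightarrow3)$ If $c^n\in F$, then condition 2 and (4) give $f\star c\in F$ for all $f\in F$. Conversely, if $c\in F^+$, then starting from $1\in F$ we find that every power of $c$ is in $F$.

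$(3\Rightarrow4)$ Apply Lemma 3.2.

$(4\Rightarrow1)$ For $a,b$ in a member of $\mathsf K$, let $F={\uparrow}\big(a\wedge(a\leftrightarrow b)^n\big)$. Then $a\in F$ and $\langle a,b\rangle\in\boldsymbol\Omega F$, so $b\in F$. ∎

**Theorem 4.3** ([4, 4.6, 4.11]). *These conditions are equivalent:*

1. *$\models^{\leqslant}_{\mathsf K}$ is protoalgebraic.*
2. *$\mathsf K$ satisfies $(\mathrm{Prot}_n)$ for some $n<\omega$.*
3. *$\models^{\leqslant}_{\mathsf K}$ is finitely equivalential.*
4. *$\models^{\leqslant}_{\mathsf K}$ is equivalential.*

*Proof.* $(1\Rightarrow2)$ Let $G$ be the theory generated by the powers of a variable $y$, and let $F$ be generated by these and another variable $x$. Since powers decrease,

$$G=\{\varphi:\mathsf K\models y^k\preccurlyeq\varphi\text{ for some }k\},\qquad F=\{\varphi:\mathsf K\models x\wedge y^k\preccurlyeq\varphi\text{ for some }k\}.$$

We have $y\in G^+$, because $y^k\preccurlyeq\varphi$ implies $y^{k+1}\preccurlyeq\varphi\star y$. By hypothesis $\boldsymbol\Omega G\subseteq\boldsymbol\Omega F$, so $y\in F^+$ by Corollary 3.3.1. Therefore $x\star y\in F$, which is condition 2 of Theorem 4.2 for some $n$.

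Theorem 4.2 also gives $(2\Rightarrow3)$, and $(3\Rightarrow4\Rightarrow1)$ hold for any logic. ∎

Two further conditions are listed in [4, 4.11]: that $F^+=\{c:c^k\in F\text{ for all }k\}$ for every filter $F$, and that $\{(x\leftrightarrow y)^k:k<\omega\}$ is a set of equivalence formulas. They fit into the same cycle. The step $(2\Rightarrow3)$ of Theorem 4.2 proves the first, Lemma 3.2 turns the first into the second, and the second makes the logic equivalential.

Putting $y^n$ for $x$ in $x\wedge y^n\preccurlyeq x\star y$ gives $y^n\approx y^{n+1}$. This fails at $n/(n+1)$ in the standard MV-algebra and at $1/2$ in the standard product algebra. So $\models^{\leqslant}_{\mathsf K}$ is not protoalgebraic when $\mathsf K$ contains either algebra. This covers the varieties of MV, product, BL, MTL and $\mathrm{FL}_{ew}$ algebras, and that of all residuated lattices.

It remains to decide algebraizability.

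**Theorem 4.4** ([4, 4.12]). *These conditions are equivalent:*

1. *$\models^{\leqslant}_{\mathsf K}$ is algebraizable.*
2. *$\boldsymbol\Omega$ is injective on the filters of each algebra.*
3. *$\mathsf K$ consists of generalized Heyting algebras.*
4. *$\models^{\leqslant}_{\mathsf K}$ and $\vdash_{\mathsf K}$ coincide.*
5. *$\vdash_{\mathsf K}$ is selfextensional.*

*Proof.* $(1\Rightarrow2)$ was noted in Section 2.

$(2\Rightarrow3)$ Since $\boldsymbol\Omega F^+=\boldsymbol\Omega F$, every filter equals its stabilizer and so is closed under $\star$. For the filter ${\uparrow}(a\wedge b)$ in a member of $\mathsf K$, this gives $a\wedge b\leqslant a\star b$.

$(3\Rightarrow1)$ Condition 2 of Theorem 4.2 holds with $n=1$, so $\{x\leftrightarrow y\}$ is a set of equivalence formulas. Since $x$ is interderivable with $x\leftrightarrow1$, the equation $x\approx1$ witnesses algebraizability.

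$(3\Rightarrow4)$ Each theory $T$ of $\models^{\leqslant}_{\mathsf K}$ is closed under $\star$, so $T=T^+$ is a theory of $\vdash_{\mathsf K}$ by Corollary 3.3.2. Hence $\models^{\leqslant}_{\mathsf K}$ extends $\vdash_{\mathsf K}$, and the reverse always holds.

$(4\Rightarrow5)$ Interderivability in $\models^{\leqslant}_{\mathsf K}$ is the relation $\mathsf K\models\varphi\approx\psi$, which is a congruence.

$(5\Rightarrow3)$ The formulas $x\wedge y$ and $x\star y$ are interderivable in $\vdash_{\mathsf K}$, since each has value $1$ exactly when both variables do. So $(x\wedge y)\to(x\star y)$ is interderivable with the theorem $(x\wedge y)\to(x\wedge y)$, and therefore $\mathsf K\models x\wedge y\preccurlyeq x\star y$. ∎
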